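\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}

\title{The Asymptotic Error Resilience of Space Partitions\\ in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An error resilient partition of $\R^d$ consists of tiles of bounded size, colored with $k$ colors, in which equally colored tiles are at distance at least $t$. Dunkelman et al.\ introduced these partitions for rounding noisy measurements and asked for the best tradeoff between $k$ and $t$. They found two obstructions: topology forces $k\ge d+1$, and the Brunn-Minkowski inequality forces $k$ to grow exponentially with $t\sqrt d$ when the tiles have unit volume.

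We show that the two obstructions multiply, and we give a matching construction. For tiles of volume at most $1$, the optimal distance is $(1+o(1))\ln(k/d)/\sqrt{\pi e d}$ whenever $d(\ln d)^{\omega(1)}\le k\le e^{o(d)}$. For tiles of radius at most $1$, it is $(\sqrt2+o(1))\ln(k/d)/d$ in the whole range $\omega(d)\le k\le e^{o(d)}$. We also determine the optimal sparse partitions (consistent hashing schemes) of Euclidean space: with gap $\Gamma$, the least possible multiplicity is $\Theta(d)\,e^{\Theta(d/\Gamma)}$. The proofs use Jacobian estimates for maps of bounded displacement, entropy inequalities along the heat flow, and a percolation argument.
\end{abstract}

\section{Introduction}

Every rule for rounding points of $\R^d$ to a discrete set sends some arbitrarily close points to different values. Dunkelman, Geyzel, C.~Keller, N.~Keller, Ronen, Shamir and Tessler~\cite{DGK} proposed to overcome this with a little side information. Space is partitioned into tiles of bounded size, and the tiles are colored with $k$ colors so that two tiles of one color are at distance at least $t$. The color of a point, together with a measurement of the point with error less than $t/2$, then identifies its tile. The central problem of~\cite{DGK} is to find the largest possible $t$ for given $d$ and $k$.

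Two different reasons prevent $k$ from being small. The first is topological: by Lebesgue's covering theorem, some $d+1$ tiles meet at a point, so $k\ge d+1$ however small $t$ is. The second is volumetric. Suppose that no tile has more volume than a ball of radius $R$. The $(t/2)$-neighborhoods of the tiles of one color are disjoint, and the Brunn-Minkowski inequality gives $k\ge(1+t/2R)^d$.

When the side information has $O(\log d)$ bits, these two bounds are both polynomial in $d$, and the known arguments yield only the larger one. The standard random constructions pay for both. They produce one color class of density $e^{-O(td/R)}$, and then lose a further factor of $d\ln d$ in order to cover the space. In this paper we show that the correct answer is a \emph{product}. For tiles of radius $R$, with $t$ between $R/d$ and $R/\sqrt d$, the least number of colors is
\[
d\cdot e^{td/(\sqrt2R)},
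\]
up to a factor bounded by a polynomial in $td/R$. Thus the factor $d$ is necessary, the factor $\ln d$ is not, and the exponent is $\sqrt2$ times the one given by the volume argument.

\subsection{Our results}

As in~\cite{DGK}, let $f(d,k)$ be the supremum of the achievable distances $t$ when the tiles are connected and have volume at most $1$. Let $g(d,k)$ be the same supremum when each tile is instead required to lie in a ball of radius $1$. This is the alternative normalization of~\cite[Appendix~A]{DGK}, in which rounding moves a point by at most $1$.

\paragraph{The optimal resilience.} The problem was solved asymptotically in~\cite{DGK} for $d=2,3,8,24$ and $k\to\infty$. Our first theorem solves it for $d\to\infty$ and all subexponential $k$ that are not too close to $d$.

\begin{theorem}\label{thm:volume}
Let $d\to\infty$, and suppose that $k/d\to\infty$ and $\ln k=o(d)$. Then
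\[
(1-o(1))\ln\frac kd\;\le\;\sqrt{\pi e d}\cdot f(d,k)\;\le\;(1+o(1))\ln\frac kd+O(\ln\ln d).
\]
In particular, if $k\ge d(\ln d)^{\omega(1)}$ and $\ln k=o(d)$, then
\[
f(d,k)=(1+o(1))\,\frac{\ln(k/d)}{\sqrt{\pi e d}}.
\]
\end{theorem}

For example, $f(d,d^A)\sim(A-1)\ln d/\sqrt{\pi e d}$ for every fixed $A>1$, whereas the upper bound of~\cite{DGK} has $\sqrt2A$ in place of $A-1$. For tiles of bounded radius, the term $\ln\ln d$ disappears and the formula extends down to a linear number of colors.

\begin{theorem}\label{thm:radius}
There is an absolute constant $C_0$ such that, if $\ell=\ln(k/d)$ satisfies $C_0\le\ell\le d/C_0$, then
\[
d\cdot g(d,k)=\sqrt2\,\ell+O\!\left(\ln\ell+\ell^2/d\right).
\]
\end{theorem}

\paragraph{A quantitative covering theorem.} The \emph{$r$-multiplicity} of a cover is the largest number of its members that meet one open ball of radius $r$. The upper bound in Theorem~\ref{thm:radius} comes from the following strengthening of Lebesgue's theorem, in which no colors appear.

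\begin{theorem}\label{thm:cover}
There is an absolute constant $C$ with the following property. Consider a cover of $\R^d$ by sets, each contained in a closed unit ball, and let $K=rd/(1+r)$. The $r$-multiplicity of the cover exceeds $d$, and if $K\ge2$, it is at least $d\,e^{K}/K^{C}$.
\end{theorem}

Proposition~\ref{prop:volume} below is a version for sets of bounded volume and arbitrary shape.

\paragraph{Sparse partitions.} Let $\Lambda(d,\Gamma)$ be the least $(1/\Gamma)$-multiplicity of a partition of $\R^d$ into sets of diameter at most $1$. This is the parameter that governs sparse partitions~\cite{JLNRS,Fil} and consistent hashing~\cite{CFJ}.

\begin{theorem}\label{thm:sparse}
There are absolute constants $c,C>0$ such that for all sufficiently large $d$ and all $\Gamma\ge4$,
\[
c\,d\,e^{cd/\Gamma}\le\Lambda(d,\Gamma)\le C\,d\,e^{Cd/\Gamma}.
\]
\end{theorem}

In particular, multiplicity $O(d)$ is achievable exactly when $\Gamma=\Omega(d)$. Table~\ref{tab:summary} compares our results with the earlier bounds.

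\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\small
\begin{tabular}{|c|c|c|c|}
\hline
Quantity & Range & Earlier bounds & This paper\\
\hline\hline
$\sqrt{\pi e d}\,f(d,k)$ & $d(\ln d)^{\omega(1)}\le k\le e^{o(d)}$ & $\le(\sqrt2+o(1))\ln k$ & $(1+o(1))\ln(k/d)$\\
\hline
$d\,g(d,k)$ & $\omega(d)\le k\le e^{o(d)}$ & $\le(2+o(1))\ln k$ & $(\sqrt2+o(1))\ln(k/d)$\\
\hline
$\Lambda(d,\Gamma)$ & $\Gamma\ge4$ & $\ge\max\{d+1,e^{\Omega(d/\Gamma)}\}$ & $\Theta(d)\,e^{\Theta(d/\Gamma)}$\\
& & $\le O(d\ln d)\,e^{O(d/\Gamma)}$ & \\
\hline
\end{tabular}
\caption{The first two earlier bounds follow from~\cite{DGK}. For the last row, see~\cite{Fil,CFJ}.}
\label{tab:summary}
\end{table}

\subsection{Related work}

Sparse partitions were introduced by Jia et al.~\cite{JLNRS}. Filtser~\cite{Fil} proved the Brunn-Minkowski lower bound on their multiplicity and gave randomized constructions, and Czumaj et al.~\cite{CFJ} developed them as hashing schemes for Euclidean space. Vander Woude et al.~\cite{VDP1,VDP2} studied the analogous question in the $L_\infty$ metric, using both volume arguments and dissections into simplices.

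The expression $\ln(k/d)$ is familiar from the volume bounds for polytopes of Carl and Pajor~\cite{CP} and Gluskin~\cite{Glu}. The factor $d$ in Theorem~\ref{thm:cover} is analogous to the linear lower bound of Coxeter, Few and Rogers~\cite{CFR} on the density of a covering by balls, and the factor $d\ln d$ in random constructions goes back to Rogers (see~\cite{ER}). Our proof of Theorem~\ref{thm:cover} averages over a radius, a device familiar from metric decompositions and Lipschitz extension~\cite{CKR,LN}. The factor $\sqrt2$ comes from the classical argument of Blichfeldt~\cite{Bli}.

Davies~\cite{Dav} recently used randomly centered tiles to prove that the chromatic number of $\R^d$ is at most $(3\sqrt3/2+o(1))^d$. Our construction of a single color class (Section~\ref{ssec:one}) is of the same kind, and we claim no novelty for it: when the separation equals the diameter, the same computation gives his constant. Novaga and Song~\cite{NS} studied the related problem of the least surface area of a high-dimensional parallelohedron, using Gaussian smoothing and random Voronoi cells.

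The new part of our construction is the removal of the factor $\ln d$. It follows the principle, known from Beck's work on the local lemma~\cite{Beck}, of letting a random choice fail on small components. The components are bounded with the multiscale counting scheme of Sznitman and R\'ath (see~\cite{Rath}).

\subsection{Organization of the paper}

Section~\ref{sec:setting} fixes the terminology. Section~\ref{sec:upper} proves Theorem~\ref{thm:cover} and the upper bounds on $f$ and $g$. Section~\ref{sec:lower} presents the construction and completes the proofs of the other three theorems. Section~\ref{sec:open} lists open problems.

\section{The Setting}\label{sec:setting}

\subparagraph*{Covers and tilings.} A colored cover of $\R^d$ has \emph{separation} $t$ if distinct members of the same color are at distance at least $t$. A \emph{tiling} is a cover by closed, bounded, connected sets that meet only along their boundaries. Our upper bounds hold for all covers (by measurable sets, when volume is involved), and our constructions are tilings. A cover of finite $r$-multiplicity is locally finite.

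\subparagraph*{Notation.} We write $|x|$ for the Euclidean norm, $B(x,r)$ and $\bar B(x,r)$ for open and closed balls, $T^r$ for the open $r$-neighborhood of a set $T$, and $a_+=\max\{a,0\}$. The volume $v_d$ of the unit ball satisfies
\begin{equation}\label{eq:ball}
(1-o(1))\sqrt{2\pi e/d}\le v_d^{1/d}\le\sqrt{2\pi e/d}.
\end{equation}

\subparagraph*{Singular values.} The singular values of a $d\times d$ matrix $X$ are $\sigma_1(X)\ge\dots\ge\sigma_d(X)$, and their sum is the nuclear norm $\|X\|_*$. We have $\|ab^T\|_*=|a||b|$, and $\|X\|_*$ is the trace if $X$ is positive semidefinite. By Weyl's inequalities,
\begin{equation}\label{eq:weyl}
\operatorname{rank}(X-Y)\le m\quad\Longrightarrow\quad\sum_{j>m}\sigma_j(X)\le\|Y\|_*.
\end{equation}

\section{Upper Bounds on the Error Resilience}\label{sec:upper}

Both upper bounds follow the same plan. Given a cover of small multiplicity, we build a map that pulls each point toward the tiles near it. The map moves points by a bounded amount, so it is onto, and it cannot shrink volume everywhere. A determinant is insensitive to a perturbation of small rank, so the nearest $o(d)$ tiles hardly affect the Jacobian. This is the source of the factor $d$.

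We start with two standard lemmas.

\begin{lemma}\label{lem:blichfeldt}
Let $M\ge2$ be an integer. A $k$-colored cover with separation $t$ has $r$-multiplicity at most $Mk$, where $r=t\sqrt{(M-1)/(2M)}$.
\end{lemma}

\begin{proof}
If $x_1,\dots,x_M\in B(y,r)$ come from $M$ members of one color, then
\[
\binom M2t^2\le\sum_{a<b}|x_a-x_b|^2\le M\sum_a|x_a-y|^2<M^2r^2=\binom M2t^2,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{lem:onto}
Let $\Phi:\bar B(0,R)\to\R^d$ be Lipschitz, with $|\Phi(y)-y|\le a<R$ for all $y$. Then $\int_{B(0,R)}|\det D\Phi|\ge\vol B(0,R-a)$.
\end{lemma}

\begin{proof}
For $z\in B(0,R-a)$, the map $y\mapsto z+y-\Phi(y)$ sends $\bar B(0,R)$ to itself. By Brouwer's theorem it has a fixed point, so $z$ is in the image of $\Phi$. The area formula gives the claim.
\end{proof}

\subsection{Tiles of bounded radius}

\begin{proposition}\label{prop:radius}
Let $\{T_i\}$ be a cover of $\R^d$ with $T_i\subset\bar B(p_i,1)$ and $r$-multiplicity at most $N$. Then $N>d$, and for every integer $1\le m<d$,
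\[
\frac{rd}{1+r}\le\Big(\frac{81d}{m}\Big)^{m/d}\Big(\ln\frac Nm+2\Big).
\]
\end{proposition}

\begin{proof}
Let $s_i(y)=\dist(y,T_i)$. For $0<\tau\le r$, let $c(y,\tau)$ be the average of the centers $p_i$ over those $i$ with $s_i(y)<\tau$. There are between $1$ and $N$ such indices. Define
\[
\Phi(y)=\frac1r\int_0^rc(y,\tau)\,d\tau .
\]
Then $|\Phi(y)-y|\le1+r$. Moreover, $c(y,\tau)=c(y',\tau)$ outside a set of $\tau$ of measure at most $2N|y-y'|$, so $\Phi$ is Lipschitz. Letting $R\to\infty$ in Lemma~\ref{lem:onto}, we get
\begin{equation}\label{eq:detone}
\operatorname{ess\,sup}|\det D\Phi|\ge1.
\end{equation}

\emph{The derivative.} For a given $y$, list the indices with $s_i(y)<r$ in increasing order of $s_i(y)$, breaking ties by a fixed rule. The list takes countably many values, each on a Borel set. Fix one such set and rename the indices $1,\dots,n$, so that $0=s_1\le\dots\le s_n<r$ and $n\le N$. Put $c_i=(p_1+\dots+p_i)/i$ and $a_i=p_i-c_{i-1}$. Since $c_i-c_{i-1}=a_i/i$, summation by parts gives
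\[
\Phi=c_n-\frac1r\sum_{i=2}^n\frac{a_i}{i}\,s_i
\]
on this set. Lipschitz maps that agree on a set have the same derivative almost everywhere on it. Hence, almost everywhere,
\[
D\Phi=-\frac Xr,\qquad X=\sum_{i=2}^n\frac1i\,a_i\nabla s_i^T,\qquad|\nabla s_i|\le1.
\]
The rank of $X$ is at most $N-1$, so \eqref{eq:detone} gives $N>d$.

\emph{The small singular values.} Translate so that $y=0$. Then $|p_i|\le1+r$ and $|a_i|\le2(1+r)$. Set $H=\ln(N/m)+2$. Expanding $ic_i=(i-1)c_{i-1}+p_i$ gives the identity
\[
\frac{i-1}{i}|a_i|^2=|p_i|^2-i|c_i|^2+(i-1)|c_{i-1}|^2 ,
\]
and therefore
\[
\frac{|a_i|^2}{i}\le\frac{(1+r)^2}{i-1}+|c_{i-1}|^2-|c_i|^2.
\]
Summing over $m<i\le n$ yields $\sum_{i>m}|a_i|^2/i\le(1+r)^2H$. Also $\sum_{m<i\le n}1/i\le H$. By \eqref{eq:weyl} and the Cauchy-Schwarz inequality,
\[
\sum_{j>m}\sigma_j(X)\le\sum_{i>m}\frac{|a_i|}{i}\le(1+r)H.
\]
The inequality of means now gives
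\[
\prod_{j>m}\sigma_j(X)\le\Big(\frac{(1+r)H}{d-m}\Big)^{d-m}\le e^m\Big(\frac{(1+r)H}{d}\Big)^{d-m}.
\]

\emph{The large singular values.} Let $j\le m$. Applying \eqref{eq:weyl} with $\lfloor j/2\rfloor$ in place of $m$, we obtain
\[
\frac j2\,\sigma_j(X)\le2(1+r)\sum_{\max\{1,\lfloor j/2\rfloor\}<i\le N}\frac1i\le2(1+r)\ln\frac{3N}{j}\le2(1+r)\frac{Hm}{j}.
\]
The last step uses $\ln(3N/j)\le H+\ln(m/j)$ and $H\ge1$. As $m!\ge(m/e)^m$, it follows that $\prod_{j\le m}\sigma_j(X)\le(4e^2(1+r)H/m)^m$. Altogether,
\[
|\det X|\le\Big(\frac{(1+r)H}{d}\Big)^d\Big(\frac{4e^3d}{m}\Big)^m .
\]
Since $4e^3<81$, the assertion follows from \eqref{eq:detone}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
We may assume that the multiplicity $N$ is finite, and then $N>d$. If $K\ge2$, take $m=\lceil d/K^2\rceil$. As $K<d$, we have $m<d$ and $m/d\le2/K$. Hence $(81d/m)^{m/d}\le\exp(2\ln(81K^2)/K)$. Proposition~\ref{prop:radius} gives $\ln(N/m)\ge K-O(\ln K)$, as required.
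\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:radius}]
Take a $k$-colored tiling with separation $t$, and apply Lemma~\ref{lem:blichfeldt} with $M=\lceil\ell\rceil$. By Theorem~\ref{thm:cover}, either $K<2$ or $K-C\ln K\le\ell+\ln M$. In both cases $rd/(1+r)\le\ell+O(\ln\ell)$. For $C_0$ large this forces $r=O(\ell/d)$, so $rd\le\ell+O(\ln\ell+\ell^2/d)$. Finally, $t=\sqrt2\,r\,(1+O(1/\ell))$.
\end{proof}

\subsection{Tiles of bounded volume}

A tile of small volume may be long and thin, or riddled with holes, and then it has no useful center. For a unit ball around $p$, the function $w=|y-p|^2/2$ satisfies $D^2w=I$ and $\Delta w\ge d\,|\nabla w|$ on the ball. The next lemma provides a substitute for $w$ on any set of comparable volume.

We use two classical facts (see~\cite{Stam,DCT}). Let $X$ be a bounded random vector in $\R^d$, and let $Z$ be an independent standard Gaussian. Let $f_s$ be the density of $X+\sqrt sZ$, with entropy $h(s)=-\int f_s\ln f_s$ and Fisher information $J(s)=\int|\nabla f_s|^2/f_s$. De Bruijn's identity and Stam's inequality state that
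\begin{equation}\label{eq:stam}
h'(s)=J(s)/2,\qquad J(s)\ge2\pi e\,d\,e^{-2h(s)/d}.
\end{equation}

\begin{lemma}\label{lem:field}
Fix $0<\eta\le1/20$, let $d$ be sufficiently large, and put
\[
\beta=(1-3\eta)d,\qquad\alpha=\eta^2d/\ln d,\qquad\delta=d^{-2}.
\]
Let $F\subset\R^d$ be compact and nonempty, with $\vol F^{\delta}\le e^{\eta d}v_d$. Then there is $w\in C^2(\R^d)$ such that $D^2w\preceq I$ everywhere and
\[
\Delta w\ge\beta|\nabla w|+\alpha\quad\text{on }F.
\]
\end{lemma}

\begin{proof}
Suppose not. Let $\mathcal W$ be the convex set of $C^2$ functions with $D^2w\preceq I$. Consider the continuous functions on $F$ that are bounded above by $\Delta w-\beta|\nabla w|$ for some $w\in\mathcal W$. They form a convex set, which misses the open convex set of functions that exceed $\alpha$ everywhere. By the Hahn-Banach and Riesz theorems, the two sets are separated by a nonzero measure on $F$. This measure is positive, as the second set is closed upwards. After normalizing, we get a random point $X\in F$ with
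\begin{equation}\label{eq:dual}
\E\big[\Delta w(X)-\beta|\nabla w(X)|\big]\le\alpha\qquad\text{for all }w\in\mathcal W.
\end{equation}

Fix $s>0$ and take $w(x)=-s\,\E\ln f_s(x+\sqrt sZ)$. The Hessian of $\ln f_s$ at $y$ is $-I/s+\operatorname{Cov}(X\mid X+\sqrt sZ=y)/s^2$. It is bounded and at least $-I/s$, so $w\in\mathcal W$. Integration by parts gives $\E\Delta w(X)=sJ(s)$, and
\[
\beta\,\E|\nabla w(X)|\le s\beta\sqrt{J(s)}\le s(\beta^2+J(s))/2.
\]
So \eqref{eq:dual} implies
\begin{equation}\label{eq:fisher}
J(s)\le\beta^2+2\alpha/s\qquad\text{for all }s>0.
\end{equation}

Next we bound the entropy at $s_0=d^{-7}$. A maximal $2\delta$-separated subset of $F$ shows that $\vol F^u\le(2+u/\delta)^d\vol F^\delta$. Hence $\vol F^u\le e^{2d^3u}\vol F^\delta$ for all $u>0$ (for $u\le\delta$ this is trivial). The function $\phi=4d^3\dist(\cdot,F)$ therefore satisfies $\int e^{-\phi}\le2\vol F^\delta$. Also $\E\phi(X+\sqrt{s_0}Z)\le4d^3\sqrt{s_0d}=4$. By Gibbs' inequality,
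\[
h(s_0)\le\ln\int e^{-\phi}+\E\phi(X+\sqrt{s_0}Z)\le\ln v_d+\eta d+5 .
\]
Let $s_1=\eta/d$. Integrating \eqref{eq:fisher} from $s_0$ to $s_1$ gives
\[
h(s_1)\le h(s_0)+\eta d/2+6\alpha\ln d\le\ln v_d+2\eta d .
\]
By \eqref{eq:stam} and \eqref{eq:ball}, $J(s_1)\ge e^{-4\eta}d^2\ge(1-4\eta)d^2$. But \eqref{eq:fisher} gives $J(s_1)\le((1-3\eta)^2+2\eta/\ln d)\,d^2$, which is smaller. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:volume}
Fix $0<\eta\le1/20$, let $d$ be sufficiently large, and let $2\le rd\le\ln^2d$. If $\R^d$ is covered by measurable sets $T_i$ of volume at most $v_d$, and the cover has $r$-multiplicity at most $N$, then
\[
N\ge\frac{d}{\ln^7d}\,e^{(1-7\eta)rd}.
\]
\end{proposition}

\begin{proof}
Let $\alpha,\beta$ be as in Lemma~\ref{lem:field}, and put $L=\ln d$, $m=\lfloor d/L^5\rfloor$, $\rho=\eta r$ and $r'=r-\rho$. Note that $\beta(r'-3\rho)\ge(1-7\eta)rd>\ln2$. If the assertion fails, then for large $d$,
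\begin{equation}\label{eq:smallN}
N\le e^{2L^2}\qquad\text{and}\qquad N\le\frac{\alpha m}{4d}\,e^{\beta(r'-3\rho)}.
\end{equation}

\emph{Step 1: Discarding sets with large neighborhoods.} Take a large $R$ and replace each $T_i$ by $T_i\cap B(0,R)$. Finitely many nonempty sets remain, and $\sum_i\vol T_i^r\le N\vol B(0,R+r)$. Discard every set with $\vol T_i^r>e^{\eta d}v_d$. Such a set has $\vol T_i\le e^{-\eta d}\vol T_i^r$, so the union $G$ of the retained sets satisfies
\begin{equation}\label{eq:discard}
\vol(B(0,R)\setminus G)\le Ne^{-\eta d}\vol B(0,R+r).
\end{equation}
From now on, $i$ ranges over the retained sets. Let $s_i=\dist(\cdot,T_i)$. Since $\rho>d^{-2}$, Lemma~\ref{lem:field} applies to $F_i=\{s_i\le r'\}$. Let $w_i$ be the resulting function, and let $u_i=\nabla w_i$. On $F_i$ we have $\beta|u_i|\le\Delta w_i\le d$, and in particular $|u_i|\le2$.

\emph{Step 2: A partition of unity.} Define
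\[
\varphi_i=(e^{-\beta s_i}-e^{-\beta r'})_+,\qquad\psi_i=(2-s_i/\rho)_+,\qquad n=\sum_i\min\{1,(3-s_i/\rho)_+\},
\]
\[
M=(m-n)_+,\qquad S=\sum_i(\varphi_i+M\psi_i),\qquad\mu_i=(\varphi_i+M\psi_i)/S .
\]
The term $M\psi_i$ gives extra weight to the nearest sets when there are few of them: at a point where $M>0$, fewer than $m$ indices have $s_i\le2\rho$. If $s_i\le3\rho$, then $\varphi_i\ge e^{-3\beta\rho}/2$. On $G^\rho$, some $\psi_i$ is at least $1$. Hence
\begin{equation}\label{eq:S}
S\ge\tfrac12e^{-3\beta\rho}n+M\ge\tfrac12e^{-3\beta\rho}m\qquad\text{on }G^\rho,
\end{equation}
and there the $\mu_i$ form a Lipschitz partition of unity, with $\mu_i=0$ outside $F_i$.

Let $b(y)$ be the fraction of $B(y,\rho)$ covered by $G$, and let $\theta=\min\{1,(4b-1)_+\}$. This function is $(4d/\rho)$-Lipschitz, its support is a compact subset of $G^\rho$, and it equals $1$ where $b\ge1/2$. Define
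\[
\Phi(y)=y-\theta(y)u(y),\qquad u=\sum_i\mu_iu_i ,
\]
with $\Phi(y)=y$ outside $G^\rho$. This map is Lipschitz and moves points by at most $2$.

\emph{Step 3: The Jacobian.} Almost everywhere on $G^\rho$ we have $D\Phi=X_1-X_2-X_3$, where
\[
X_1=I-\theta\sum_i\mu_iD^2w_i,\qquad X_2=\frac\theta S\sum_iu_i\nabla\varphi_i^T,
\]
\[
X_3=\frac{\theta M}{S}\sum_iu_i\nabla\psi_i^T+\frac\theta S\Big(\sum_i\psi_iu_i\Big)\nabla M^T-\frac\theta S\,u\nabla S^T+u\nabla\theta^T .
\]
Only the indices with $y\in F_i$ contribute, and there are at most $N$ of them. The matrix $X_1$ is positive semidefinite, so
\[
\|X_1\|_*=d-\theta\sum_i\mu_i\Delta w_i\le d-\theta\alpha-\theta\beta\sum_i\mu_i|u_i|.
\]
Since $|\nabla\varphi_i|\le\beta(\varphi_i+e^{-\beta r'})$ and $\beta|u_i|\le d$, it follows from \eqref{eq:S} and \eqref{eq:smallN} that
\[
\|X_2\|_*\le\theta\beta\sum_i\mu_i|u_i|+\frac{\theta dNe^{-\beta r'}}{S}\le\theta\beta\sum_i\mu_i|u_i|+\frac{\theta\alpha}{2}.
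\]
Thus $\|X_1-X_2\|_*\le d-\theta\alpha/2$.

The matrix $X_3$ has rank at most $m'=m+3$. Each of $N$, $M$, $1/S$, $1/\rho$ and $\beta$ is at most $e^{O(L^2)}$, so the norm of $X_3$ is at most $e^{O(L^2)}$. Consequently $\sigma_1(D\Phi)\le e^{L^3}$ for large $d$. By \eqref{eq:weyl},
\[
|\det D\Phi|\le e^{m'L^3}\Big(\frac{d-\theta\alpha/2}{d-m'}\Big)^{d-m'}\le e^{m'(L^3+1)-\theta\alpha/2}\le e^{\alpha/4-\theta\alpha/2}.
\]
The last bound also holds outside $G^\rho$, where $D\Phi=I$ and $\theta=0$.

\emph{Step 4: Conclusion.} The integral of $1-b$ over $B(0,R-r)$ is at most $\vol(B(0,R)\setminus G)$. By \eqref{eq:discard} and Markov's inequality, the part of $B(0,R-r)$ where $\theta<1$ has volume at most $2Ne^{-\eta d}\vol B(0,R+r)$. Apply Lemma~\ref{lem:onto} on $\bar B(0,R-r)$ and let $R\to\infty$. We obtain
\[
1\le e^{-\alpha/4}+2Ne^{-\eta d}e^{\alpha/4},
\]
which is false for large $d$ by \eqref{eq:smallN}.
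\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:volume}]
Take a $k$-colored tiling with separation $t$ and tiles of volume at most $1$, and scale it by $v_d^{1/d}$. Fix $\eta\le1/20$ and $M=\lceil1/\eta\rceil$. By Lemma~\ref{lem:blichfeldt}, the $r$-multiplicity is at most $Mk$, where
\[
r=t\,v_d^{1/d}\sqrt{(M-1)/(2M)}\ge(1-\eta-o(1))\,t\sqrt{\pi e/d}.
\]
It suffices to show that for large $d$,
\begin{equation}\label{eq:goal}
(1-7\eta)\,rd\le\ln(k/d)+\ln M+7\ln\ln d ,
\end{equation}
and then to let $\eta\to0$. This is trivial if $rd<2$, and it is Proposition~\ref{prop:volume} if $2\le rd\le\ln^2d$.

If $rd>\ln^2d$, we use the volume argument. For the pieces $T$ of the tiles inside $B(0,R)$, the Brunn-Minkowski inequality gives $\vol T^r\ge(1+r)^d\vol T$. Summing over the pieces and letting $R\to\infty$ gives $Mk\ge(1+r)^d$. Since $\ln k=o(d)$, we get $r=o(1)$ and $(1-o(1))rd\le\ln(Mk)$. As $\ln d=o(rd)$, this implies \eqref{eq:goal}.
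\end{proof}

\section{A Construction that Matches the Upper Bounds}\label{sec:lower}

In this section it is convenient to work with tiles of radius $d$. Throughout, $d$ is sufficiently large and all constants are absolute.

\begin{proposition}\label{prop:construction}
For $1\le t\le d$, there is a periodic, locally finite cover of $\R^d$ by compact connected sets, each contained in a closed ball of radius $d$, that has a coloring with separation $t$ using at most $C\,d\,t\,e^{t/\sqrt2}$ colors.
\end{proposition}

\subparagraph*{Informal description.} Each color class consists of the shrunken Voronoi cells of a random set of centers, and has density about $e^{-t/\sqrt2}$. With a constant times $d\,t\,e^{t/\sqrt2}$ independent classes, a given point is left uncovered with probability $e^{-\Omega(dt)}$. A ball of radius $d$ has room for $e^{\Theta(d\ln d)}$ such events, so for small $t$ we do not try to cover everything. We show instead that the uncovered set breaks into small, well separated pieces. These pieces become the tiles of one additional color.

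\subsection{One color class}\label{ssec:one}

Define
\[
\kappa=\frac{t}{2\sqrt2\,d},\qquad R_0=(1+\kappa)\sqrt{d^2+\frac{t^2}{4\kappa}}=(1+\kappa)\,d\sqrt{1+2\kappa},\qquad R_1=d+3t.
\]
Since $R_0\le(1+\kappa)^2d$, we have $(R_0/d)^d\le e^{t/\sqrt2}$ and $R_0+1+\kappa d\le R_1$.

Fix a period in $[10d,11d]$ that is a multiple of $\lceil t\rceil$. The \emph{centers} of each color are obtained by taking a Poisson process of intensity $\mu=1/\vol B(0,R_0+1)$ in a cube of this side length and repeating it periodically. Different colors are independent. Inside any ball of radius $4d$, the centers of a color form a Poisson process. To a center $p$ we assign the convex set
\[
T_p=\{x\in\bar B(p,d):\ |x-q|^2-|x-p|^2\ge t|p-q|\ \text{ for all centers $q\ne p$ of the same color}\}.
\]
The inequality says that $x$ is on $p$'s side of the bisector of $p$ and $q$, at distance at least $t/2$ from it. Hence sets of the same color are at distance at least $t$. When $p$ is understood, write $\hat x=x+\kappa(x-p)$.

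\begin{lemma}\label{lem:member}
If $|x-p|\le d$ and $\bar B(\hat x,R_0)$ contains no other center of the color of $p$, then $x\in T_p$.
\end{lemma}

\begin{proof}
Translate so that $p=0$. For another center $q$, we have $|q-(1+\kappa)x|^2\ge(1+\kappa)^2(|x|^2+t^2/4\kappa)$. Expanding and dividing by $1+\kappa$ gives
\[
|q|^2-2\langle q,x\rangle\ge\frac{\kappa}{1+\kappa}|q|^2+\frac{1+\kappa}{4\kappa}t^2\ge t|q|. \qedhere
\]
\end{proof}

We say that a color is \emph{good} at $z$ if it has a center $p\in\bar B(z,d-1)$ and no other center in $\bar B(\hat z,R_0+1)$. The latter ball contains $\bar B(z,d-1)$, so $p$ is unique. It is contained in $\bar B(z,R_1)$, so the event depends only on the centers there. By the Mecke formula, its probability is
\begin{equation}\label{eq:gamma}
\gamma=e^{-1}\Big(\frac{d-1}{R_0+1}\Big)^d\ge\frac{e^{-t/\sqrt2}}{30}.
\end{equation}
We use $k_0=\lceil C_3\,d\,t\,e^{t/\sqrt2}\rceil$ colors, where $C_3$ is a large constant. Thus $k_0\gamma\ge C_3dt/30$.

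\subparagraph*{The case $t\ge\ln d$.} If a color is good at $z$, then by Lemma~\ref{lem:member} it covers $\bar B(z,1/2)$. These balls, centered at the points of the grid of side $1/\lceil\sqrt d\,\rceil$, cover the space. One period contains at most $e^{2d\ln d}$ grid points, and each has no good color with probability at most $e^{-k_0\gamma}\le e^{-3d\ln d}$. So with positive probability the sets $T_p$ cover $\R^d$. This proves Proposition~\ref{prop:construction} for $t\ge\ln d$.

\subsection{The uncovered set has small components}

Assume from now on that $1\le t\le\ln d$. Let
\[
\epsilon=10^{-4}e^{-4t},\qquad h=1/\lceil C_1t\rceil,\qquad s=C_2\,t\sqrt d,
\]
where $C_1$ and $C_2\ge6$ are large constants, chosen before $C_3$. Define the weight
\[
\omega(q)=\min\{1,(R_1/|q|)^{2d}\}\ \text{ for }|q|\le2d,\qquad\omega(q)=0\ \text{ otherwise}.
\]
A point $z$ of the grid $h\mathbb Z^d$ is called \emph{weak} if the number of colors that are good at $z$ is at most $\epsilon\sum_q\omega(q-z)$, where the sum is over the centers of all colors.

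The cubes of this grid have diameter $h\sqrt d$, which may be far larger than $t$. The next lemma shows that the grid nevertheless detects every uncovered point.

\begin{lemma}\label{lem:round}
If $x$ lies in no $T_p$, then there is a weak grid point within distance $h\sqrt d$ of $x$.
\end{lemma}

\begin{proof}
The centers are fixed in this proof. Round each coordinate of $x$ independently to one of the two adjacent multiples of $h$, so that the resulting grid point $z=x+\xi$ has $\E\xi=0$. Then $|\xi|\le h\sqrt d$.

For a center $q$ with $|q-x|\le3d/2$, write $q-x=|q-x|\,n_q$ with $|n_q|=1$, and put $u_q=(|q-x|-R_1)_+$. Call $q$ \emph{unstable} if $|\langle n_q,\xi\rangle|>(1+u_q)/4$. By Hoeffding's inequality, this has probability at most $2\exp(-(1+u_q)^2/8h^2)$.

We claim that every color that is good at $z$ has an unstable center. Suppose that some good color has none, and let $p$ be its center in $\bar B(z,d-1)$. Then $|p-x|\le3d/2$, and
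\[
|p-x|\le|p-z|+\langle n_p,\xi\rangle\le d-1+\tfrac14\big(1+(|p-x|-d)_+\big).
\]
This forces $|p-x|\le d$. As $x\notin T_p$, Lemma~\ref{lem:member} gives another center $q$ of this color with $|q-\hat x|\le R_0$. Then $|q-x|\le R_1$, so $u_p=u_q=0$. Since $q-\hat x=(q-x)+\kappa(p-x)$ and $\hat z=\hat x+(1+\kappa)\xi$, we obtain
\[
|q-\hat z|^2\le R_0^2+\tfrac12(1+\kappa)(R_1+\kappa d)+(1+\kappa)^2h^2d\le R_0^2+2d\le(R_0+1)^2 .
\]
This contradicts goodness at $z$ and proves the claim.

Now consider again any center $q$ with $|q-x|\le3d/2$. With probability at least $1/2$, we have $|\langle n_q,\xi\rangle|\le1/4$. In that case
\[
|q-z|^2\le|q-x|^2+|q-x|/2+d\le(R_1+u_q+1)^2,
\]
and also $|q-z|\le2d$. Therefore $\E\,\omega(q-z)\ge e^{-2(1+u_q)}/2$, and
\[
\frac{\Pr[q\text{ is unstable}]}{\E\,\omega(q-z)}\le4\exp\Big(2(1+u_q)-\frac{(1+u_q)^2}{8h^2}\Big)\le4e^{2-1/(8h^2)}\le\epsilon
\]
if $C_1$ is large. So the expected number of good colors is at most $\epsilon\,\E\sum_q\omega(q-z)$, and some value of $z$ is weak.
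\end{proof}

Two large balls whose centers are at distance $s$ overlap in only a small fraction of their volume. As a result, grid points at this distance are weak almost independently.

\begin{lemma}\label{lem:independent}
Let $z_1,\dots,z_L\in\bar B(z_1,d)$ be grid points with $|z_a-z_b|\ge|a-b|s$ for all $a,b$. The probability that all of them are weak is at most $2e^{-k_0\gamma L/16}$.
\end{lemma}

\begin{proof}
Let $\omega_a=\omega(\cdot-z_a)$ and $\Omega=\sum_a\omega_a$. We have $\mu\int\omega\le2\mu\vol B(0,R_1)\le2e^{3t}$. The superlevel sets of $\omega$ are balls of radius $\varrho\le2d$. Two such balls with centers at distance $D$ meet in at most a fraction $(1-D^2/4\varrho^2)_+^{d/2}\le e^{-D^2/32d}$ of their volume. Since $\omega_a\omega_b\le\min\{\omega_a,\omega_b\}$, it follows that
\[
\mu\int\omega_a\omega_b\le I_{|a-b|},\qquad I_j=2e^{3t}e^{-C_2^2t^2j^2/32}.
\]
By \eqref{eq:gamma}, we can choose $C_2$ so that
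\begin{equation}\label{eq:overlap}
9\sum_{j\ge1}8^jI_j\le\gamma/16 .
\end{equation}

Let $B_a=\bar B(z_a,R_1)$, on which $\omega_a=1$, and let $\Sigma$ be the set of points lying in at least two of these balls. Call a color \emph{privately good} at $z_a$ if it is good at $z_a$ after all centers in $\Sigma$ are deleted. These $k_0L$ events are independent, as the sets $B_a\setminus\Sigma$ are disjoint. By the Mecke formula, each has probability at least
\[
e^{-1}\mu\vol(\bar B(z_a,d-1)\setminus\Sigma)\ge\gamma-2\sum_{j\ge1}I_j\ge\gamma/2 .
\]
If $Y$ is the number of these events that occur, the Chernoff bound gives
\begin{equation}\label{eq:chernoff}
\Pr[Y\le k_0\gamma L/4]\le e^{-k_0\gamma L/16}.
\end{equation}

A color that is privately good but not good at $z_a$ has a center in $\Sigma\cap B_a$. So if all the $z_a$ are weak, then
\[
Y\le\sum_qG(q),\qquad\text{where }G=(\mathbf 1_\Sigma+\epsilon)\,\Omega .
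\]
We bound the exponential moment of the right side. For $x\in[0,1]$ we have $e^{2x}\le1+7x$. Expanding the product below and grouping its terms by their first and last index gives
\[
e^{2\Omega}-1\le\prod_a(1+7\omega_a)-1\le7\Omega+7\sum_{a<b}8^{b-a}\omega_a\omega_b .
\]
On $\Sigma$, we have $G\le2\Omega$ and $\Omega\le2\sum_{a<b}\omega_a\omega_b$. Off $\Sigma$, we have $e^G-1\le\epsilon(e^{2\Omega}-1)$. In both cases,
\[
e^G-1\le7\epsilon\Omega+9\sum_{a<b}8^{b-a}\omega_a\omega_b .
\]
As $14\epsilon e^{3t}\le\gamma/16$, \eqref{eq:overlap} yields $\mu\int(e^G-1)\le\gamma L/8$. The centers of all colors form a Poisson process of intensity $k_0\mu$ on the support of $G$. Hence $\E\exp(\sum_qG(q))\le e^{k_0\gamma L/8}$, and
\[
\Pr\Big[\sum_qG(q)\ge k_0\gamma L/4\Big]\le e^{-k_0\gamma L/8}.
\]
Together with \eqref{eq:chernoff}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:construction} for $t\le\ln d$]
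Let $\varrho_j=5^js$. A \emph{$0$-pattern} is a single grid point. A \emph{$(j+1)$-pattern} is the concatenation of two $j$-patterns whose first points are at a distance in $[3\varrho_j,4\varrho_j]$. By induction, a $j$-pattern $(z_1,\dots,z_{2^j})$ lies in $\bar B(z_1,\varrho_j)$. The two halves of a $(j+1)$-pattern are therefore at distance at least $\varrho_j\ge(2^{j+1}-1)s$. It follows that every pattern satisfies $|z_a-z_b|\ge|a-b|s$.

Choose $n$ with $\ln d\le L=2^n<2\ln d$. Then $\varrho_n=o(d)$, so Lemma~\ref{lem:independent} applies to $n$-patterns. By \eqref{eq:ball}, a ball of radius $\varrho\ge h\sqrt d$ contains at most $(9\varrho/(h\sqrt d))^d$ grid points. So the logarithm of the number of $n$-patterns with a given first point is at most
\[
\sum_{j<n}2^{n-1-j}\,d\,\ln\frac{36\cdot5^js}{h\sqrt d}\le Ld\,\ln\frac{180\,C_2t}{h}=O(Ldt).
\]
One period contains at most $e^{2d\ln d}\le e^{2dL}$ possible first points. Since $k_0\gamma\ge C_3dt/30$, a union bound shows that for large $C_3$ we can fix the centers so that no $n$-pattern consists of weak points.

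Next, consider a sequence of grid points with steps of length at most $s$ that gets to distance at least $\varrho_j$ from its first point $y_0$. We claim that it contains a $j$-pattern starting at $y_0$. This is clear for $j=0$. A sequence that gets to distance $\varrho_{j+1}=5\varrho_j$ passes through a point $y'$ at a distance in $[3\varrho_j,4\varrho_j]$ from $y_0$, and later gets to distance at least $\varrho_j$ from $y'$. By induction it contains $j$-patterns starting at $y_0$ and at $y'$, which proves the claim.

Finally, divide $\R^d$ into closed cubes of side $\lceil t\rceil$. Let $U$ be the union of the cubes that contain a point lying in no $T_p$. Distinct connected components of $U$ are at distance at least $t$. By Lemma~\ref{lem:round}, we can attach to each cube of $U$ a weak point within distance $h\sqrt d$ of it. The weak points of two touching cubes are at distance at most $6t\sqrt d\le s$. By the claim, the weak points attached to one component are all within distance $\varrho_n$ of one of them. So each component lies in a ball of radius $\varrho_n+s\le d$. The nonempty sets $T_p$, together with the components of $U$ in one new color, form the required cover.
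\end{proof}

\subsection{From covers to tilings}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:radius}]
Take the cover from Proposition~\ref{prop:construction}, fix a small $\delta>0$, and let $G_i$ be the open $\delta$-neighborhoods of its members. We first turn it into a tiling. All choices are made periodically, so there are finitely many.

Divide the space into cubes of diameter less than $\delta$, and assign each cube to some $G_i$ that contains it. As $G_i$ is open and connected, the interiors of its cubes can be joined by polygonal arcs inside $G_i$. Since $d\ge3$, the arcs can be put in general position, so that arcs belonging to different $i$ are disjoint. Thicken them into thin disjoint tubes, and transfer each tube to the set $G_i$ it belongs to. Sufficiently thin tubes do not disconnect any cube. We obtain a tiling by connected tiles of radius at most $d+\delta$, with separation at least $t-2\delta$. Letting $\delta\to0$ shows that
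\[
g(d,k)\ge t/d\qquad\text{whenever }1\le t\le d\text{ and }k\ge C\,d\,t\,e^{t/\sqrt2}.
\]
For $C_0$ large, the choice $t=\sqrt2\,(\ell-\ln(2C\ell))$ satisfies these conditions.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:volume}]
A ball of radius $v_d^{-1/d}$ has volume $1$. By \eqref{eq:ball},
\[
f(d,k)\ge v_d^{-1/d}g(d,k)\ge\sqrt{\frac{d}{2\pi e}}\;g(d,k),
\]
and Theorem~\ref{thm:radius} gives $g(d,k)\ge(\sqrt2-o(1))\ln(k/d)/d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
A set of diameter at most $1$ lies in a closed unit ball, so the lower bound follows from Theorem~\ref{thm:cover} with $r=1/\Gamma$. For the upper bound, apply Proposition~\ref{prop:construction} with $t=\max\{1,4d/\Gamma\}$, assign each point to one set that contains it, and scale by $1/(2d)$. The parts have diameter at most $1$, and an open ball of radius $1/\Gamma$ meets at most one part of each color.
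\end{proof}

\section{Open problems}

Our results leave three ranges undetermined. First, for tiles of bounded volume and $k$ within a polylogarithmic factor of $d$, the two bounds of Theorem~\ref{thm:volume} do not match. The term $\ln\ln d$ comes from Lemma~\ref{lem:field}, which has to examine $\Theta(\ln d)$ scales, and we expect that it can be removed.

Second, our construction needs $k\ge Cd$. For exactly $d+1$ colors, Theorem~\ref{thm:cover} gives $g(d,d+1)=O(1/d)$, while the dimension-reducing tiling of~\cite{DGK} gives $g(d,d+1)=\Omega(d^{-3/2})$. Is the upper bound attained?

Third, for $k=e^{ad}$ with $a>0$ fixed, Theorem~\ref{thm:radius} determines $g(d,k)$ only to first order in $a$. For large $a$ the problem approaches that of sphere packing, but an exact answer may be within reach for small $a$.

\end{document}
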